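\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,bm}
\begin{document}
\def\Z{\mathbf{Z}}
\def\bC{\mathbf{\overline{C}}}
\title{Angles of co-axial metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short, self-contained proof of Eremenko's description of the
angles of spherical metrics with conic singularities and co-axial
monodromy on the sphere.

The main step is to construct a $1$-form with prescribed real residues and
prescribed multiplicities of zeros. One induction does this for rational
and irrational residues together, and no result on the Hurwitz problem is
assumed.
\vspace{.1in}

\noindent
2020 MSC: 57M50, 30F30, 53C45. Keywords: conic singularities,
spherical metrics, residues, weighted trees.
\end{abstract}

Which angles can a metric of curvature $1$ on the sphere have at its conic
singularities, if the positions of the singularities are left free? We write
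the angles as $2\pi\alpha_j$, and call the numbers $\alpha_j$ themselves
angles. Let
$$\bm{\alpha}=\{\alpha_1,\ldots,\alpha_n\},\qquad
\alpha_j>0,\quad\alpha_j\neq1,$$
be their multiset.

Mondello and Panov \cite{MP} showed that $\sum(\alpha_j-1)>-2$, and that the
$\ell_1$ distance from $(\alpha_1-1,\ldots,\alpha_n-1)$ to the integer
vectors with odd sum is at least $1$. When this distance exceeds $1$, the two
conditions guarantee existence. When it equals $1$, the metric has to be
{\em co-axial}: its monodromy consists of rotations about one axis.

Call $\bm{\alpha}$ {\em admissible} if it is the multiset of angles of a
co-axial metric of curvature $1$ on the Riemann sphere $S$. Eremenko
\cite{E} found all such multisets, and our purpose is to prove his theorem
in a simpler way.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $\alpha_1,\ldots,\alpha_m$ be the non-integer
elements of $\bm{\alpha}$, and $\alpha_{m+1},\ldots,\alpha_n$ the integer
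ones. Then $\bm{\alpha}$ is admissible if and only if the following two
conditions hold.

{\rm(i)} For some signs $\epsilon_j\in\{\pm1\}$,
\begin{equation}\label{alt}
k':=\sum_{j=1}^m\epsilon_j\alpha_j\quad\mbox{is a non-negative integer,}
\end{equation}
\begin{equation}\label{bet}
k'':=\sum_{j=m+1}^n\alpha_j-n-k'+2\quad\mbox{is a non-negative even integer.}
\end{equation}

{\rm(ii)} Either the coordinates of the vector
$$\bm{a}=(\alpha_1,\ldots,\alpha_m,
\underbrace{1,\ldots,1}_{k'+k''})$$
are incommensurable, or $\bm{a}=\eta\bm{b}$, where $\eta>0$ and $\bm{b}$
is an integer vector with greatest common divisor $1$, and
\begin{equation}\label{max}
2\alpha_j\leq\sum_i|b_i|,\qquad m+1\leq j\leq n.
\end{equation}}

The number $k=k'+k''$, and hence condition (ii), does not depend on the
signs.
\vspace{.1in}

We begin with the usual translation into $1$-forms \cite{CWWX,E}. A metric of
curvature $1$ is the pull-back of the round metric $2|dw|/(1+|w|^2)$ of $\bC$
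by a multi-valued developing map $f$. A point has angle $\alpha$ when, in
some local coordinate $u$ centered there, a branch of $f$ equals
$\phi(u^\alpha)$ with $\phi$ a rotation of $\bC$. Non-singular points have
angle $1$.

For a co-axial metric we choose $f$ so that the monodromy acts by
$w\mapsto\lambda w$, $|\lambda|=1$. Then $\omega=df/f$ is single-valued.
If $\phi(0)\in\{0,\infty\}$, then $\phi(w)=\lambda w^{\pm1}$ and
$\omega=\pm\alpha\,du/u$. Otherwise the local monodromy fixes the three points
$0,\infty,\phi(0)$, so it is trivial, $\alpha$ is an integer, and $\omega$
vanishes to order $\alpha-1$. Thus $\omega$ is meromorphic, with simple poles
and real residues, and
\vspace{.1in}

\noindent
$(*)$ {\em the angle is $|c|$ at a pole of $\omega$ with residue $c$, it is
$\ell+1$ at a zero of multiplicity $\ell$, and it is $1$ at all other points.}
\vspace{.1in}

Conversely, let $\omega\not\equiv0$ be a meromorphic form on $S$ with simple
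poles and real residues. Its periods are imaginary, so $f=\exp\int\omega$ is
the developing map of a co-axial metric. At a pole with residue $c$, the
function $u=f^{1/c}$ is a local coordinate, in which
\begin{equation}\label{normal}
f=u^c,\qquad\omega=c\,du/u.
\end{equation}
At a zero of multiplicity $\ell$, the function $f$ is holomorphic with local
degree $\ell+1$. So $(*)$ holds again.

A {\em residue vector} is a vector $\bm{c}=(c_1,\ldots,c_q)$, $q\geq2$, of
non-zero real numbers with sum $0$. Let $P=\{\ell_1,\ldots,\ell_s\}$ be a
partition of $q-2$ (empty if $q=2$). A form on $S$ has {\em type}
$(\bm{c},P)$ if it has $q$ poles, all simple, with residues $c_j$, and $s$
zeros, of multiplicities $\ell_i$. We are led to
\vspace{.1in}

\noindent
{\bf Question.} {\em For which $\bm{c}$ and $P$ is there a form of type
$(\bm{c},P)$?}
\vspace{.1in}

The answer is unchanged when $\bm{c}$ is multiplied by a non-zero real number.
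We call $\bm{c}$ {\em normalized} if its positive coordinates have sum $1$.
The {\em denominator} of a set of real numbers is the least positive integer
$N$ whose products with all of them are integers, or $\infty$ if there is no
such $N$. The {\em degree} $d(\bm{c})$ is the denominator of the coordinates
of a normalized multiple of $\bm{c}$.

If the $c_j$ are incommensurable, then $d(\bm{c})=\infty$. If $\bm{c}$ is
proportional to an integer vector $\bm{b}$ with greatest common divisor $1$,
then the normalized multiples are $\pm\bm{b}/D$, where $D$ is the sum of the
positive $b_j$, so that
\begin{equation}\label{deg}
d(\bm{c})=D=\frac12\sum_j|b_j|.
\end{equation}
Thus $d(\bm{c})$ is the degree used in \cite{SX,WWX}, and the following is
Theorem 2 of \cite{E}.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em A form of type $(\bm{c},P)$ exists if and only if
\begin{equation}\label{cond}
\ell_i<d(\bm{c}),\qquad 1\leq i\leq s.
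\end{equation}}

For integer residues this is a case of the Hurwitz problem. It was settled
for $s=1$ by Boccara \cite{B} and Zannier \cite{Z}, and for all $s$ by Song
and Xu \cite{SX}, through a long case analysis with permutations. Eremenko
quotes \cite{SX}, and reaches irrational residues by showing, with the help of
foliations, that the exceptional vectors form a rational polyhedron. Wei, Wu
and Xu \cite{WWX} gave another construction, by cutting and pasting spherical
footballs.

The closest work to ours is the independent proof of Gendron and Tahar
\cite[Th\'eor\`eme 1.2(ii)]{GT}, which also covers complex residues. The two
geometric operations that we use are theirs: assembling half-cylinders along
a tree, and joining two forms at poles with opposite residues. Their argument
also breaks up zeros, and treats separately the integer vectors of small
degree, which have many coordinates $\pm1$. Our Lemma is the real-weight
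version of a theorem of Pakovich and Zvonkin \cite[Section 3]{PZ}, and its
proof follows their idea of stitching trees together.

The new ingredient is the choice of poles in part 2 below. It makes one
induction step work for all $\bm{c}$ and $P$, so that no zero is broken up
and no class of residue vectors is set aside. We also deduce Theorem 1 by a
direct count, in place of the deformation of metrics used in \cite{E}.
Everything taken from the papers above is proved here.
\vspace{.1in}

\noindent
{\bf Example.} Let $\beta>0$ and $2\beta\notin\Z$. The multiset consisting of
$\beta$ twice, $2\beta$ five times, $2$ and $5$ is admissible. Indeed,
$\bm{c}=\beta(1,1,2,2,-2,-2,-2)$ has degree $6$, so (\ref{cond}) holds for
$P=\{4,1\}$.
\vspace{.1in}

{\em Sketch of the proof of Theorem 2.} A form with one zero is read off from
a weighted tree. To remove a zero of multiplicity $\ell$ from the problem, we
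replace $\ell+1$ positive residues by their sum. We solve the smaller problem,
and then recover these residues by attaching a second sphere. The only danger
is that the degree may drop too far. In the Example, adding the first two
residues lowers it to $3$, which excludes a zero of multiplicity $4$. To avoid
this we select the residues to be {\em kept}, one at a time, making their
denominator grow for as long as it can.
\vspace{.1in}

{\em Proof of Theorem 2.}
\vspace{.1in}

Necessity is immediate. If $d(\bm{c})$ is finite, rescale the form $\omega$
so that its residues are the $b_j$ of (\ref{deg}). Then $\exp\int\omega$ is a
rational function of degree $d(\bm{c})$, and its local degrees $\ell_i+1$
cannot exceed $d(\bm{c})$.

For sufficiency, assume (\ref{cond}), let $\bm{c}$ be normalized, and put
$d=d(\bm{c})$. We use induction on $s$. For $s=0$ take $c_1\,dz/z$.
\vspace{.1in}

\noindent
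{\em 1. From a tree to a form with one zero.}
\vspace{.1in}

Let $s=1$, so that $d>q-2$. By a {\em graph for} $\bm{c}$ we mean a simple
graph on the vertices $1,\ldots,q$, with positive weights on the edges, such
that each edge joins an $i$ with $c_i>0$ to a $j$ with $c_j<0$, and the weights
of the edges at each vertex $j$ have sum $|c_j|$.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em If $d(\bm{c})>q-2$, then some graph for $\bm{c}$ is a tree.}
\vspace{.1in}

The Lemma is proved in part 4. Fix such a tree. For each vertex $j$ take a
disk $|u|\leq1$ with the form $c_j\,du/u=d\zeta$, where $\zeta=c_j\log u$.
In the coordinate $\zeta$ the punctured disk is a half-cylinder. Its boundary
is vertical, of length $2\pi|c_j|$, and it lies to the left of this boundary if
$c_j>0$ and to the right if $c_j<0$. Divide the boundary into arcs, one of
length $2\pi w$ for each edge of weight $w$ at $j$, in any order. Each edge now
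has two arcs of equal length, with the surface on opposite sides of them.
Identify these arcs by a translation in $\zeta$.

We obtain a closed connected oriented surface, with a cell decomposition into
$q$ faces, $q-1$ edges and $V\geq1$ vertices. Its Euler characteristic is
$V+1$ and is at most $2$. Hence $V=1$ and the surface is a sphere. Away from the
vertex it carries a complex structure and the form $d\zeta$, which has no
zeros, and has simple poles with residues $c_j$ at the centers of the disks.

All $2(q-1)$ corners of the faces meet at the vertex, and each has angle $\pi$
radians. So if $\zeta$ is chosen to vanish there, $z=\zeta^{1/(q-1)}$ is a local
coordinate, and $d\zeta=(q-1)z^{q-2}dz$. By the uniformization theorem our
surface is $S$, and $d\zeta$ has type $(\bm{c},\{q-2\})$.
\vspace{.1in}

\noindent
{\em 2. The choice of the poles to be kept.}
\vspace{.1in}

Let $s\geq2$, and let $\ell=\ell_s$ be the smallest part of $P$. Then
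$\ell+1\leq q/2$. Changing the sign of $\bm{c}$ if necessary, we may assume that
at least $\ell+1$ of the $c_j$ are positive. So at most $t:=q-\ell-1$ of them
are negative.

For $J\subset\{1,\ldots,q\}$ let $N(J)$ be the denominator of
$\{c_j:j\in J\}$. We claim that there is a set $J$ of $t$ indices, containing
all $j$ with $c_j<0$, such that
\begin{equation}\label{key}
N(J)\geq\min(|J|,d).
\end{equation}
Start with $J=\{j:c_j<0\}$. If $N(J)$ is finite, the numbers $N(J)|c_j|$,
$j\in J$, are positive integers with sum $N(J)$. So $N(J)\geq|J|$, and
(\ref{key}) holds. Now enlarge $J$ one index at a time. If $N(J)\geq d$, add
any index. If $N(J)<d$, there is a $j$ with $N(J)c_j\notin\Z$; add this $j$,
which strictly increases $N(J)$. Either way (\ref{key}) persists, and we stop
when $|J|=t$.
\vspace{.1in}

\noindent
{\em 3. Conclusion of the proof of Theorem 2.}
\vspace{.1in}

The $\ell+1$ numbers $c_j$, $j\notin J$, are positive. Denote their sum by
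$\sigma$, and consider the residue vectors
$$\bm{c}'=\big((c_j)_{j\in J},\,\sigma\big),\qquad
\bm{c}''=\big((c_j)_{j\notin J},\,-\sigma\big).$$
The vector $\bm{c}'$ is normalized and has $t+1$ coordinates. By (\ref{key}),
$d(\bm{c}')\geq\min(t,d)$. The numbers $\ell_1,\ldots,\ell_{s-1}$ have sum
$t-1$, so each of them is less than $t$, as well as less than $d$. By induction
there is a form $\omega'$ of type $(\bm{c}',\{\ell_1,\ldots,\ell_{s-1}\})$.

The star with edge weights $c_j$, $j\notin J$, is a tree for $\bm{c}''$. So the
construction of part 1 gives a form $\omega''$ of type $(\bm{c}'',\{\ell\})$ on
a second sphere.

By (\ref{normal}), there are coordinates $u,v$ at the two auxiliary poles in
which $\omega'=\sigma\,du/u$ and $\omega''=-\sigma\,dv/v$. After multiplying
$u$ and $v$ by constants, we may assume that their ranges contain the closed
disk of radius $2$. Remove the disks $|u|\leq1/2$ and $|v|\leq1/2$, and identify
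the annuli $1/2<|u|<2$ and $1/2<|v|<2$ by $uv=1$. The result is a Riemann
surface of genus $0$. Since $du/u=-dv/v$, the two forms agree on the overlap.
They define a form which has all their zeros, and all their poles except the
auxiliary ones. Its type is $(\bm{c},P)$. This completes the induction.
\vspace{.1in}

\noindent
{\em 4. Proof of the Lemma.}
\vspace{.1in}

Let $\bm{c}$ be normalized, so that every graph for $\bm{c}$ has total weight
$1$. One such graph is obtained by joining each $i$ with $c_i>0$ to each $j$
with $c_j<0$ by an edge of weight $c_i|c_j|$. A graph for $\bm{c}$ with the
fewest edges is a forest. Indeed, a cycle has even length, and by alternately
raising and lowering its weights by the same amount we could remove an edge.

Among the forests for $\bm{c}$ take one with the most edges, and suppose that
it is disconnected. Assume that edges $ij$ and $i'j'$ in different components,
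with $c_i,c_{i'}>0$, have weights $w<w'$. Delete $ij$, insert the edges $ij'$
and $i'j$ with weight $w$, and give $i'j'$ the weight $w'-w$. The sums at the
vertices are unchanged. No cycle appears, because each of the two trees left by
the deletion of $ij$ is attached to the other component by a single edge. We
have obtained a forest with one more edge, which is impossible.

So edges in different components always have equal weights. As every component
contains an edge, all weights are equal. They are equal to $1/N$, where
$N\leq q-2$ is the number of edges. Then all $Nc_j$ are integers, and
$d(\bm{c})\leq q-2$, contrary to the assumption. \qed
\vspace{.1in}

{\em Proof of Theorem 1.}
\vspace{.1in}

Suppose that (i) and (ii) hold. Let $\bm{c}$ consist of
$\epsilon_1\alpha_1,\ldots,\epsilon_m\alpha_m$, of $k'+k''/2$ coordinates $-1$,
and of $k''/2$ coordinates $1$. By (\ref{alt}) their sum is $0$. By (\ref{bet})
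their number $q=m+k$ satisfies
$$q-2=\sum_{j=m+1}^n(\alpha_j-1),$$
so $P=\{\alpha_{m+1}-1,\ldots,\alpha_n-1\}$ is a partition of $q-2$. Up to order
and signs $\bm{c}$ is $\bm{a}$, so (ii) and (\ref{deg}) give (\ref{cond}).
Theorem 2 provides a form of type $(\bm{c},P)$, and by $(*)$ the corresponding
metric has angles $\bm{\alpha}$.

Conversely, let $\omega$ be the form of a co-axial metric with angles
$\bm{\alpha}$. By $(*)$, its non-integer residues are $\epsilon_j\alpha_j$,
$1\leq j\leq m$, for some signs $\epsilon_j$. Let $e_1,\ldots,e_h$ be its
integer residues. Replacing $\omega$ by $-\omega$ if necessary, we assume that
$\sum e_i\leq0$. A singularity with integer angle $\alpha_j$ is either a zero
of multiplicity $\alpha_j-1$, or a pole with $|e_i|=\alpha_j$. All zeros, and
all poles with $|e_i|>1$, arise in this way. Since $\omega$ has $m+h-2$ zeros,
counted with multiplicity,
$$\sum_{j=m+1}^n(\alpha_j-1)=(m+h-2)+\sum_{i=1}^h(|e_i|-1),$$
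that is, $k=\sum|e_i|$. The residue theorem gives $k'=-\sum e_i$, and hence
$k''=\sum(|e_i|+e_i)$. This proves (i).

Finally, suppose that $\bm{a}=\eta\bm{b}$ as in (ii). If $h>0$, then $k>0$, so
$1$ is a coordinate of $\bm{a}$ and $1/\eta$ is a positive integer. Therefore,
whatever $h$ is, all residues of $\omega/\eta$ are integers, and
$F=\exp\int\omega/\eta$ is a rational function of degree
$$\frac{1}{2\eta}\Big(\sum_{j=1}^m\alpha_j+\sum_{i=1}^h|e_i|\Big)
=\frac12\sum_i|b_i|.$$
At a singularity with integer angle $\alpha_j$, the local degree of $F$ is
$\alpha_j$ if this point is a zero of $\omega$, and $\alpha_j/\eta\geq\alpha_j$
if it is a pole. Hence $\alpha_j\leq\deg F$, which is (\ref{max}). \qed
\vspace{.1in}

{\em Remark.} The theorem of Song and Xu comes out as a by-product. For integer
residues, $\exp\int\omega$ is a rational function with prescribed multiplicities
of zeros and poles, and with $s$ further critical points of local degrees
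$\ell_i+1$. In \cite{SX} the values at these $s$ points are required to be
distinct. To arrange this, carry out part 3 with the integer residues, and glue
by $uv=\tau$, $|\tau|=1$. This multiplies the new critical value by
$\tau^\sigma$ and leaves the old ones fixed, so a generic $\tau$ will do.

\end{document}
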